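\documentclass[12pt, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}

\begin{document}
\title[Laguerre polynomials with unbounded parameter]{Factors and Galois groups of Laguerre polynomials with unbounded parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all large $n$ and every integer $\al\ge 0$, we show that $L_n^{(\al)}(x)$ has an irreducible factor of degree $n-n^{o(1)}$ whose Galois group is alternating or symmetric. No upper bound is imposed on $\al$. We also show that $L_n^{(\al)}(x)$ is irreducible whenever $n$ is odd and $\al>\exp(24n^{13})$.
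\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 1$ and $\al\ge 0$ be integers. The generalised Laguerre polynomial is
\begin{align*}
L_n^{(\al)}(x)=\sum_{j=0}^n\binom{n+\al}{n-j}\frac{(-x)^j}{j!}.
\end{align*}
Schur \cite{schur, schur1} proved that it is irreducible over $\Q$ for $\al=0,1$ and found its Galois group. The reducible cases were listed for $\al\le 10$ by Filaseta, Finch and Leidy \cite{ffl}, for $\al\le 50$ by Laishram and Shorey \cite{ls}, and recently for $\al\le 1000$ by Das, Dutta, Laishram and Nair \cite{ddln}. All of them have $n=2$ or $n=4$. This suggests that the factorisation and the Galois group can be controlled for large $n$, whatever the value of $\al$.

The known results restrict one of the two variables. For fixed $\al$ and $n\ge n_0(\al)$, the polynomial is irreducible by Filaseta and Lam \cite{fl}, and its group contains $A_n$ by Hajir \cite{hajir}. For fixed $n\ge 5$, Hajir and Wong \cite{hw} obtained the same conclusions for all but finitely many $\al$. They use Faltings' theorem, which gives no bound for the exceptions. The case $\al=n$ is treated in \cite{fkt}. Following Shorey and Tijdeman \cite{st}, Laishram and Shorey \cite[Theorem 2]{ls} excluded factors of degree $k$ with $2\le k\le n/2$ provided that $\al\le 5k$. Our main result holds for every $\al$.

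\begin{thm}\label{main}
There is an effectively computable absolute constant $n_0$ such that, for $n\ge n_0$ and every integer $\al\ge 0$, the polynomial $L_n^{(\al)}(x)$ has an irreducible factor of degree
\begin{align*}
m>n-\exp\big((\log n)^{4/5}\big),
\end{align*}
and the Galois group of this factor is $A_m$ or $S_m$.
\end{thm}

The next statement is immediate from Theorem \ref{main}. Its first part removes the condition $\al\le 5k$ altogether, except for $k=n^{o(1)}$.

\begin{thm}\label{conseq}
Let $n\ge n_0$ and $\al\ge 0$. Then $L_n^{(\al)}(x)$ has no factor of degree $k$ with $\exp((\log n)^{4/5})\le k\le n/2$. It is not solvable by radicals, and if it is irreducible then its Galois group is $A_n$ or $S_n$.
\end{thm}

For large $\al$ we can deal with the small factors as well.

\begin{thm}\label{large}
Let $n\ge 3$ and $\al>\exp(24n^{13})$. If $n$ is odd, then $L_n^{(\al)}(x)$ is irreducible. If $n$ is even, then it has an irreducible factor of degree at least $n-1$.
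\end{thm}

We do not prove irreducibility for all $\al$. Factors of degree less than $\exp((\log n)^{4/5})$ are not excluded when $\al\le\exp(24n^{13})$, and a linear factor is not excluded when $n$ is even.

Put $N=n+\al$. The usual Newton polygon arguments need a prime dividing one of $N,N-1,\ldots$ to a small power. When $\al$ is unbounded, these numbers might all be close to high powers. We overcome this by two ingredients. The first is a bound for simultaneous linear forms in logarithms (Lemma \ref{logs}), which shows that $N$ must then be extremely large. The second is the lemma below, which applies to all such $N$. Let $x_1<\cdots<x_n$ be the zeros of $L_n^{(\al)}(x)$ and let $G\le S_n$ be its Galois group, acting on the indices. By a \emph{matching} we mean an involution in $S_n$ with at most one fixed point.

\begin{lemma}\label{match}
Let $n\ge 3$, $r\ge 1$ and $\log N>24n^{8r+5}$. Let $\phi:\{1,\ldots,n\}^{2r}\to\Q$ be invariant under $G$. Then
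\begin{align*}
\Phi(\tau)=\sum_{1\le a_1,\ldots,a_r\le n}\phi(a_1,\tau a_1,\ldots,a_r,\tau a_r)
\end{align*}
has the same value for all matchings $\tau$.
\end{lemma}

Lemma \ref{match} comes from the symmetry of the zeros of the Hermite polynomial, which is a limit of $L_n^{(\al)}(x)$ as $\al\to\infty$. Bannai \cite{bannai} used this symmetry in a similar limit to study perfect codes. Our proof is Runge's method in the $G$-function form of Bombieri \cite{bomb} and D\`ebes \cite{debes}. It is essential for us that the bound is polynomial in $n$, although the curve which parametrises the factors of degree $k$ has degree $\binom nk$.

Lemma \ref{match} is proved in Section 2. Section 3 collects results on primes and permutation groups, and Section 4 treats linear forms in logarithms. In Section 5 we study the zeros $p$-adically. The theorems are proved in Sections 6 and 7.

Throughout, $H=\log N$ and $\la=\log n$. The letter $p$ denotes a prime, and $v_p$ is a fixed extension of the $p$-adic valuation to the algebraic numbers. We put
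\begin{align*}
F_n(x,t)=\sum_{l=0}^n(-1)^l\binom nl\,t(t-1)\cdots(t-l+1)\,x^{n-l}
\end{align*}
and $F(x)=F_n(x,N)=(-1)^nn!L_n^{(\al)}(x)$. This is a monic polynomial in $\Z[x]$, and its zeros are positive and simple.

\section{Proof of Lemma \ref{match}}

The discriminant of $F_n(x,t)$ in $x$ is
\begin{align*}
\Theta(t)=\prod_{j=2}^nj^j(t-n+j)^{j-1},
\end{align*}
see \cite{schur1}. Thus $0<\Theta(N)\le N^{n^2}$. For real $t>n-1$, let $x_1(t)<\cdots<x_n(t)$ be the zeros. They extend holomorphically to $|t-N|<2$. For $\bi=(i_1,\ldots,i_{2r})$ with $0\le i_\nu<n$ and a matching $\tau$, put
\begin{align*}
f_\bi^\tau(t)=\prod_{\nu=1}^r\ \sum_{a=1}^nx_a(t)^{i_{2\nu-1}}x_{\tau a}(t)^{i_{2\nu}}.
\end{align*}
Let $\sigma$ be the matching $a\mapsto n+1-a$, and write $f_\bi=f_\bi^\sigma$.

We use Eisenstein's theorem in the following form. Let $\mathcal A=\Z$ or $\Z[t]$, let $E(y,u)\in\mathcal A[y,u]$ be monic in $y$, and let $E(y,0)$ have discriminant $q\ne0$. Then the zero of $E$ which takes the value $y_0$ at $u=0$ is
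\begin{align}\label{eis}
\sum_{l\ge0}q^{-2l}Q_l(y_0)u^l,
\end{align}
where $Q_l\in\mathcal A[y]$ does not depend on the choice of the zero $y_0$. Indeed, $q=bE_y(y_0,0)$ for some $b$ in the ring $\mathcal A[y_0]/(E(y_0,0))$. The polynomial $bq^{-2}E(y_0+qz,q^2u)$ has coefficients in this ring and is congruent to $z$ modulo $(u,z^2)$. So we can solve for $z$ as a power series in $u$ over the same ring.

\medskip\noindent
{\bf Derivatives.} Apply \eqref{eis} to $F_n(y,t+u)$. For $0\le i<n$ we get
\begin{align*}
x_a(t+u)^i=\sum_{j=0}^{n-1}\sum_{k\ge0}y_{ijk}(t)u^kx_a(t)^j,
\end{align*}
where $y_{ijk}\in\Theta^{-2k}\Z[t]$ is independent of $a$. The matrix $(\sum_ky_{ijk}(N)u^k)_{i,j}$ is a quotient of two Vandermonde matrices and is holomorphic in $|u|<2$. On multiplying $2r$ such expansions and summing, we obtain
\begin{align}\label{deriv}
\frac{f_\bi^{(k)}}{k!}=\sum_\bj Y_{\bi\bj k}f_\bj,\qquad \Theta^{2k}Y_{\bi\bj k}\in\Z[t],\qquad \sup_k|Y_{\bi\bj k}(N)|<\infty.
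\end{align}

\medskip\noindent
{\bf Expansion at infinity.} From $\sum_lF_l(x,t)z^l/l!=(1-z)^te^{xz}$ we have $F_{l+1}=(x-t+l)F_l-lxF_{l-1}$. Hence the functions $E_l(y,u)=u^lF_l(u^{-2}+y/u,u^{-2})$ satisfy
\begin{align*}
E_0=1,\qquad E_1=y,\qquad E_{l+1}=(y+lu)E_l-l(1+uy)E_{l-1}.
\end{align*}
So $E_n\in\Z[y,u]$ is monic in $y$, and $E_n(-y,-u)=(-1)^nE_n(y,u)$. Also $E_n(y,0)$ is the monic Hermite polynomial, whose discriminant is $q=\prod_{j\le n}j^j\le n^{n^2}$. Its zeros $\xi_1<\cdots<\xi_n$ satisfy $\xi_{\sigma a}=-\xi_a$.

Let $y_a(u)$ be the zero of $E_n$ with $y_a(0)=\xi_a$. By the formula for $\Theta$, it is holomorphic for $|u|^2<1/(n-2)$. We have $x_a(u^{-2})=u^{-2}+y_a(u)/u$ for $0<u<(n-1)^{-1/2}$, and $y_{\sigma a}(u)=-y_a(-u)$. Thus $u\mapsto-u$ interchanges the series for $x_a$ and $x_{\sigma a}$, and so $f_\bi$ is even in $u$. Further $\sum_aQ(\xi_a,\xi_{\sigma a})=\sum_aQ(\xi_a,-\xi_a)$ is an integer for every polynomial $Q$ over $\Z$. By \eqref{eis} we conclude, with $l_0=2rn$, that
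\begin{align}\label{inf}
f_\bi(t)=\sum_{l\ge-l_0}c_{\bi l}t^{-l},\qquad q^{4(l+l_0)}c_{\bi l}\in\Z,
\end{align}
the series being convergent for $|t|>n-2$.

Let $\cO$ be the ring of elements of $\Q(t)$ with no pole at $N$. It is a discrete valuation ring. Hence the $\cO$-module generated by the $f_\bi$ has a basis $f_1,\ldots,f_M$ chosen from among them, with $M\le n^{2r}$. This module contains $1$, and it is closed under differentiation by \eqref{deriv}. Since their coefficients are rational, the series $f_1,\ldots,f_M$ are linearly independent over $\C(t)$.

\medskip\noindent
{\bf Independence of the values.} We claim that $f_1(N),\ldots,f_M(N)$ are linearly independent over $\Q$. Suppose that they satisfy a non-trivial relation with coefficient vector $\mathbf c\in\Z^M$. They are not all zero, since the module contains $1$. So $M\ge2$. Put
\begin{align*}
\ep=\frac1{5Mn^2},\qquad \beta=12M^3n^5,
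\end{align*}
and let $D$ tend to infinity through multiples of $1/\ep$. In the proof of the claim, implied constants may depend on everything except $D$ and $k$.

We seek $P_1,\ldots,P_M\in\Z[t]$ of degree at most $D$, not all zero, such that $R=\sum P_jf_j$ vanishes at infinity to order at least $(M-1-\ep)D$. By \eqref{inf}, this amounts to $(M-\ep)D+O(1)$ linear equations in $M(D+1)$ unknowns, with integer coefficients of size $O((q^4n)^{MD})$. As $\log(q^4n)\le2n^3$, Siegel's lemma gives a solution with coefficients at most $\exp(11M^3n^5D)$ in absolute value. We apply the maximum principle to $t^{(M-1-\ep)D}R(t)$ on $|t|\ge n$, and then Cauchy's inequality on $|t-N|=1$. This gives, for all $k\ge 0$,
\begin{align}\label{small}
|R^{(k)}(N)|/k!\ll e^{\beta D}N^{-(M-1-\ep)D}.
\end{align}
Let $\mathbf r_k(t)\in\cO^M$ be the coordinate vector of $R^{(k)}/k!$ in the basis $f_1,\ldots,f_M$. By \eqref{deriv} and Leibniz' rule, the entries of $\mathbf r_k(N)$ are $O(e^{\beta D}N^D)$ and have a common denominator which is $O(\Theta(N)^{2k})$.

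Shidlovskii's lemma \cite[Chapter 3]{shid}, in the variable $1/t$, provides a constant $c$ depending only on $f_1,\ldots,f_M$ with the following property. If a non-zero form $R=\sum P_jf_j$ with $\deg P_j\le D$ vanishes at infinity to order greater than $(M-2)D+c$, then $R,R',\ldots,R^{(M-1)}$ are linearly independent over $\C(t)$. Hence $\Delta=\det(\mathbf r_0,\ldots,\mathbf r_{M-1})\neq0$ for large $D$.

The rational function $\Delta$ has a denominator independent of $D$. Column operations turn $f_1\Delta$ into a determinant in which the first coordinate of $\mathbf r_k$ is replaced by $R^{(k)}/k!$. Therefore
\begin{align*}
\deg\Delta\le(M-1)D-(M-1-\ep)D+O(1)=\ep D+O(1),
\end{align*}
and $\Delta^{(l)}(N)\ne0$ for some $l\le\ep D+O(1)$. By induction on $l$, the function $\Delta^{(l)}$ is an $\cO$-linear combination of determinants formed from vectors $\mathbf r_k$ with $k<M+l$. So the $\mathbf r_k(N)$ with $k\le\ep D+O(1)$ span $\Q^M$.

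Choose $M-1$ of them which together with $\mathbf c$ have a non-zero determinant. This is a rational number with denominator $\ll\Theta(N)^{2M\ep D}\le N^{2D/5}$. We perform the same column operations, using a $j$ with $f_j(N)\ne0$. By \eqref{small}, we get
\begin{align*}
N^{-2D/5}\ll e^{M\beta D}N^{(M-2)D-(M-1-\ep)D}=e^{M\beta D}N^{-(1-\ep)D}.
\end{align*}
Letting $D\to\infty$ gives $\log N\le2M\beta\le24n^{8r+5}$. This contradiction proves the claim.

\medskip\noindent
{\bf Conclusion.} There is a unique polynomial $P$, of degree less than $n$ in each of $2r$ variables, with $P(x_{a_1},\ldots,x_{a_{2r}})=\phi(a_1,\ldots,a_{2r})$ for all choices of indices. By uniqueness and the invariance of $\phi$, its coefficients $d_\bi$ are rational. We have $\Phi(\tau)=\sum d_\bi f_\bi^\tau(N)$. The function $\sum d_\bi f_\bi-\Phi(\sigma)$ lies in our module and vanishes at $N$. By the claim all its coordinates vanish at $N$, so that
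\begin{align*}
\sum_\bi d_\bi f_\bi^\sigma(t)-\Phi(\sigma)=(t-N)\sum_\bi e_\bi(t)f_\bi^\sigma(t)\quad\text{with}\quad e_\bi\in\cO.
\end{align*}
The Galois group of $F_n(x,t)$ over $\Q(t)$ is $S_n$, since already the specialisation $L_n^{(0)}(x)$ has group $S_n$ by \cite{schur}. All matchings are conjugate in $S_n$. Hence the identity remains true when every $f^\sigma_\bi$ is replaced by $f^\tau_\bi$. Putting $t=N$ we get $\Phi(\tau)=\Phi(\sigma)$. \qed

\section{Preliminaries for Theorem \ref{main}}

In Sections 3--6 we assume that $n$ is sufficiently large. Implied constants are effective, and absolute unless stated otherwise. We write $e(x)=e^{2\pi ix}$ and $x^+=\max(x,0)$.

\begin{lemma}\label{primes}
The following estimates hold.
\begin{itemize}
\item[(i)] For large $x$ and $x^{0.65}\le y\le x$, there are $\gg y/\log x$ primes in $(x-y,x]$.
\item[(ii)] For $2\le z\le\la^{500}$, there are $\gg n/\log z$ integers in $(n/2,3n/4)$ with no prime factor $\le z$.
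\item[(iii)] There is $c>0$ such that, for $2\le P\le X^{19/20}$,
\begin{align*}
\sum_{p\le P}e(X/p)\ll P\exp\Big(-c\frac{(\log P)^3}{(\log X)^2}\Big)(\log X)^4.
\end{align*}
\end{itemize}
\end{lemma}

Here (i) follows from Ingham \cite{ingham}, (ii) from the fundamental lemma of the sieve \cite[Theorem 2.5]{hr}, and (iii) from Jutila \cite{jutila}.

\begin{lemma}\label{groups}
Let $\Gamma$ be a primitive permutation group of degree $m\ge25$ which does not contain $A_m$.
\begin{itemize}
\item[(i)] $\Gamma$ contains no cycle of length $j$ with $2\le j\le m-3$.
\item[(ii)] If $\Gamma$ is transitive on unordered pairs, then $|\Gamma|\le m^{1+\log_2m}$.
\end{itemize}
\end{lemma}

Part (i) is due to Jordan for prime $j$ and to Jones \cite[Corollary 1.3]{jones} in general. Part (ii) follows from Mar\'oti \cite[Theorem 1.1]{maroti}, since his exceptional groups of degree $m\ge 25$, other than $A_m$ and $S_m$, preserve a graph which is neither empty nor complete. Both papers use the classification of finite simple groups. We need them only for the assertions on Galois groups.

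\begin{lemma}\label{squares}
Let $C\ge3$ and $N\le n^C$. The number of integers $u\in(n/2,n]$ such that $u^2$ divides an integer in $(N-n,N]$ is $O_C(n^{1-\eta})$, where $\eta=\eta(C)>0$.
\end{lemma}

\begin{proof}
Let $au^2\in(N-n,N]$. If $N\le n^{5/2}$, then $1\le a\le4\sqrt n$ and $a$ determines $u$. Let $N>n^{5/2}$. Then $N/u^2$ is within $4/n$ of an integer. By van der Corput's derivative tests \cite[Theorem 2.9]{gk}, we have $\sum_{n/2<u\le n}e(lN/u^2)\ll_Cn^{1-2\eta}$ for $1\le l\le n$. The assertion follows from the Erd\H{o}s--Tur\'an inequality.
\end{proof}

For $0\le i<k\le n/2$, put
\begin{align}\label{Di}
D_i=\gcd\big(n-i,\ {\rm lcm}(k,k-1,\ldots,k-i)\big).
\end{align}
We shall see that a factor of degree $k$ makes $N-i$ nearly a power with exponent $(n-i)/D_i$. So we need $D_i$ to be small for many $i$.

\begin{lemma}\label{divisors}
Let $\exp(\la^{4/5})\le k\le n/2$. Put $K=k$ if $k\le n^{9/10}$, and $K=\lfloor n^{7/10}\rfloor$ otherwise. Then
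\begin{align*}
\sum_{0\le i<K}\Big(\log\frac K{D_i}\Big)^+\ge K\la^{1/4}.
\end{align*}
\end{lemma}

\begin{proof}
{\bf Case I:} Let $k\le n^{9/10}$. Sums over $i$ are over $0\le i<k$. Put
\begin{align*}
f(i)=\sum_{d\le k,\ d\mid n-i}\Lambda(d)-\log k,
\end{align*}
where $\Lambda$ is von Mangoldt's function. Then $\log(k/D_i)\ge-f(i)$ and $|f(i)|\le\la$. Also $\sum_if(i)=O(k)$ by the estimates of Chebyshev and Mertens.

Let $y=\exp(\la^{1/3})$, let $q\in(y,y^2]$ be prime, and let $X=n/q$ or $X=(n-k)/q$. For $1\le l\le y^4$ and $P\le k$ we have $\sum_{p\le P}e(lX/p)\ll k/y^4$. This is trivial for $P\le\sqrt k$, and follows from Lemma \ref{primes} (iii) otherwise. Put $\psi(x)=x-\lfloor x\rfloor-\frac12$. The inequalities of Erd\H{o}s--Tur\'an and Koksma, followed by partial summation, give
\begin{align*}
\sum_{p\le k}\psi(X/p)\log p\ll k\la^2/y^4\ll k/q.
\end{align*}
The number of $i$ with $pq\mid n-i$ is $\frac k{pq}-\psi(\frac n{pq})+\psi(\frac{n-k}{pq})$. So the primes $d=p\ne q$ contribute $\frac kq(\log k+O(1))$ to $\sum_{i:\,q\mid n-i}f(i)$. This cancels the terms $-\log k$ up to $O(k/q)$. Adding the contribution of $d=q$, we obtain
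\begin{align*}
\sum_{i:\,q\mid n-i}f(i)\ge\frac kq(\log q-O(1)).
\end{align*}
Let $Z(i)$ be the number of primes in $(y,y^2]$ dividing $n-i$. Summing over $q$ gives $\sum_iZ(i)f(i)\ge k(\log y-O(1))$.

Put $T=\lceil\log\la\rceil$. Since $y^{2T}\le k$ and $\sum1/q<1$, at most $2k/T!\le k/\la^2$ indices have $Z(i)\ge T$. As $Z(i)\le\la$, they contribute $O(k)$. Thus $\sum_if(i)^+\ge k(\log y-O(1))/T$. Since $\sum_if(i)=O(k)$, it follows that $\sum_i(-f(i))^+\gg k\la^{1/3}/\log\la$, which suffices.

\noindent
{\bf Case II:} Let $k>n^{9/10}$. Consider the $i<K$ with $n-i=bp$, where $b\le n^{1/10}$ and $p$ is prime. Suppose that $p\mid D_i$. Then $k-i'=ap$ for some $0\le i'\le i$ and some integer $a$. Hence $0<a/b<1$ and $|a/b-k/n|\le2K/n$. Distinct fractions with denominators at most $n^{1/10}$ differ by at least $n^{-1/5}>4K/n$, so $a/b$ has at most one possible value. Therefore there is $b_0\ge2$ such that $D_i\le b$ whenever $b_0\nmid b$. By Lemma \ref{primes} (i), the number of such $i$ is $\gg\sum_{b\le n^{1/10},\,b_0\nmid b}K/(b\la)\gg K$. Each of them contributes $\gg\la$ to the sum.
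\end{proof}

\section{An upper bound for $N$ when its neighbours have small generators}

For a positive rational $\ga$, let $\bv(\ga)=(v_p(\ga))_p$ and $h(\ga)=\sum_p|v_p(\ga)|\log p$. The next lemma is of the same type as Loxton's theorem \cite{loxton} on simultaneous linear forms. We need the loss per generator to be polynomial in the number of generators, so we give a proof. The choice of a minimal subspace is modelled on Philippon and Waldschmidt \cite{pw}. The zero estimate combines a determinant of the kind used in \cite{lmn} with Masser's argument \cite{masser}.

\begin{lemma}\label{logs}
There is an absolute constant $c\ge1$ with the following property. Let $N\ge16$, $r\ge1$, and let $y_0,\ldots,y_r$ be multiplicatively independent integers in $[N-\sqrt N,N]$. Suppose that they lie in the group generated by positive rationals $g_1,\ldots,g_s$, and put $h_j=\max(1,h(g_j))$. Then
\begin{align*}
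H^r\le(cs^6\log^2H)^sh_1\cdots h_s.
\end{align*}
\end{lemma}

\begin{proof}
We shall use only that the $\bv(y_i)$ lie in the $\Q$-span of the $\bv(g_j)$. So we may assume that the $g_j$ are multiplicatively independent. Note that $s>r$. Suppose that the inequality fails, with $c$ large. Then $H>cs^6\log^2H$, which we use without further mention. Put $\ep=1/100$ and
\begin{align*}
S=\lceil10^5s^2\log H\rceil,\quad T=\Big\lfloor\frac{\ep H}{s\log H}\Big\rfloor,\quad U=\frac{\ep H}{sS},\quad D=ST.
\end{align*}

\noindent
{\bf Coordinates.} Let $z_b=y_b/y_0$ for $1\le b\le r$. Choose primes $p_1,\ldots,p_r$ with $\Delta=\det(v_{p_a}(z_b))\ne0$. For $\ga$ in the group generated by the $g_j$, Cramer's rule gives integers $c_b(\ga)$ such that
\begin{align*}
w(\ga)=\Delta\bv(\ga)-\sum_bc_b(\ga)\bv(z_b)
\end{align*}
has zero coordinates at $p_1,\ldots,p_r$. The map $w$ is a homomorphism, and its image spans a space of dimension $s-r$. Put $\ell(w)=\Delta^{-1}\sum_pw_p\log p$.

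If $h(\ga)\le H$, then the absolute values of the coordinates of $\bv(\ga)$ have sum at most $3H$, and the same holds for $\bv(z_b)$. Hence $|\Delta|$ and $|c_b(\ga)|$ are at most $(3H)^r$. Since $|\log z_b|\le2e^{-H/2}$, we obtain
\begin{align}\label{approx}
\max_p|w(\ga)_p|\le H^{2s},\qquad|\log\ga-\ell(w(\ga))|\le e^{-H/3}.
\end{align}

Let $\Sigma$ be the set of products $\prod g_j^{a_j}$ with integers $0\le a_j\le U/(sh_j)$. By our assumption,
\begin{align*}
|\Sigma|\ge\frac{(U/s)^s}{h_1\cdots h_s}>\frac{(Ucs^5\log^2H)^s}{H^r}\ge\frac{(SH)^s}{H^r}\ge D^{s-r}.
\end{align*}
A quotient $\ga\ne1$ of elements of $\Sigma$ has $h(\ga)\le U$, and so $|\log\ga|\ge e^{-U}$. By \eqref{approx}, $w$ is injective on $\Sigma$.

Take a complex affine subspace of least dimension $d$ which contains more than $D^d$ points of $w(\Sigma)$. Then $1\le d\le s-r$, and the subspace is spanned by these points. Divide the corresponding elements of $\Sigma$ by one of them, and call the resulting set $\Sigma'$. By keeping $d$ suitable coordinates, we identify the span of $w(\Sigma')$ with $\C^d$. Then $0\in w(\Sigma')\subset\Z^d$, the form $\ell$ is real, and
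\begin{align}\label{minimal}
|\Sigma'|>D^d,\qquad|w(\Sigma')\cap E|\le D^{\dim E}
\end{align}
for every proper affine subspace $E$ of $\C^d$. Let $\Sigma^*$ be the set of products of $d+1$ elements of $\Sigma'$. These satisfy $h(\ga)\le sU=\ep H/S$.

\medskip\noindent
{\bf An auxiliary polynomial.} Consider $P(w,Y)=\sum_{0\le k<S}P_k(w)Y^k$, where each $P_k$ has total degree at most $T$ and integer coefficients in $[0,e^{\ep H}]$. The number of coefficients is $J=S\binom{T+d}d\le e^{\ep H}$, so there are at least $e^{\ep HJ}$ such polynomials.

Let $\mathcal E$ be the Taylor polynomial of the exponential function of degree $\lfloor H\rfloor$. By \eqref{approx}, we have $|\mathcal E(k\ell(w(\ga)))-\ga^k|\le e^{-H/4}$ for $\ga\in\Sigma^*$ and $k<S$. Hence $\tilde P(w)=\sum_kP_k(w)\mathcal E(k\ell(w))$ satisfies, on $\Sigma^*$,
\begin{align*}
|\tilde P(w(\ga))|\le e^{6\ep H},\qquad|\tilde P(w(\ga))-P(w(\ga),\ga)|\le e^{4\ep H-H/4}.
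\end{align*}
Using coordinates in which $\ell$ is a multiple of the first one, we see that the $\tilde P$ lie in a real vector space of dimension
\begin{align*}
\nu\le2H\binom{T+d-1}{d-1}=\frac{2HdJ}{S(T+d)}<\ep J.
\end{align*}
In a normed space of dimension at most $\nu$, a ball of radius $e^{6\ep H}$ can be covered by at most $e^{H\nu}$ balls of radius $e^{-H/2}$. We apply this to the supremum norm on $\Sigma^*$. By the box principle, two of our polynomials have a difference $P\ne0$ with $|P(w(\ga),\ga)|<e^{-\ep H}$ on $\Sigma^*$. These values are rational with denominator at most $e^{\ep H}$. So
\begin{align}\label{vanish}
P(w(\ga),\ga)=0\quad\text{for}\quad\ga\in\Sigma^*.
\end{align}

\noindent
{\bf A zero estimate.} Let $k_1,\ldots,k_l$ be the indices with $P_k\ne0$. Since $l\le S\le D$, we can choose distinct $\ga_1,\ldots,\ga_l\in\Sigma'$. Put
\begin{align*}
R(w)=\det\big(P_{k_a}(w+w(\ga_b))\ga_b^{k_a}\big)_{a,b}.
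\end{align*}
By Descartes' rule of signs, $\det(\ga_b^{k_a})\ne0$. The homogeneous part of $R$ of highest degree is this number times the product of those of the $P_{k_a}$. So $R\ne0$ and $\deg R\le D$. By \eqref{vanish}, $R$ vanishes at every sum of $d$ points of $w(\Sigma')$.

Let $Z_a$ be the set of common zeros of the polynomials $R(w+w')$, where $w'$ runs over the sums of $a$ points of $w(\Sigma')$. Then $\C^d\ne Z_0\supset\cdots\supset Z_d\ni0$. Hence $\dim Z_a=\dim Z_{a+1}=d'<d$ for some $a<d$. Let $Z$ be a component of $Z_{a+1}$ of dimension $d'$. Its translates by the points of $w(\Sigma')$ are components of $Z_a$ of dimension $d'$. By B\'ezout's theorem there are at most $D^{d-d'}$ of them. The stabiliser of $Z$ is an algebraic subgroup of $\C^d$, and so a linear subspace of dimension at most $d'$. Thus $w(\Sigma')$ lies in at most $D^{d-d'}$ affine subspaces of dimension at most $d'$. This contradicts \eqref{minimal}.
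\end{proof}

Put $W=\la^{45}$. We call an integer in $(N-n,N]$ \emph{exceptional} if it lies in a group generated by positive rationals $g_j$ with
\begin{align}\label{exc}
\prod_jW\max(1,h(g_j))\le H.
\end{align}

\begin{coro}\label{few}
If $\la^{500}\le H\le\exp(\la^3)$, then at most $\la^3$ integers are exceptional.
\end{coro}

\begin{proof}
Suppose that $y_0,\ldots,y_r$ are distinct and exceptional, where $r=\lfloor\la^3\rfloor$. In a multiplicative relation among them, a term whose exponent has the largest absolute value would divide the product of the others. Since $\gcd(y_a,y_b)\le n$, this term would be at most $n^r<N-n$. So they are multiplicatively independent.

By \eqref{exc}, each needs at most $\la^3$ generators. The total number $s$ of generators, counted with repetition, satisfies $r<s\le2\la^6$. Hence $cs^6\log^2H\le W/e$. Now Lemma \ref{logs} gives $H^r\le e^{-s}H^{r+1}$. Thus $r+1\le\log H\le\la^3$, a contradiction.
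\end{proof}

\section{Prelude to the proof of Theorem \ref{main}}

Write $F(x)=\sum(-1)^lb_lx^{n-l}$, so that $b_{l+1}/b_l=(n-l)(N-l)/(l+1)$. The Newton polygon at $p$ is the lower convex hull of the points $(l,v_p(b_l))$. An edge of length $j$ and slope $\theta$ corresponds to $j$ zeros of valuation $\theta$. If $p>n$ and $e=v_p(\al+j)>0$ with $1\le j\le n$, then the polygon shows that
\begin{align}\label{big}
j\ \text{zeros have valuation}\ e/j\ \text{and the others are units}.
\end{align}

\begin{lemma}\label{newton}
Suppose that $F$ has a factor of degree $k\le n/2$. Let $0\le i<k$, $j=n-i$ and $m_i=j/D_i$, with $D_i$ given by \eqref{Di}. Let $e=v_p(N-i)$ satisfy $p^e>n$.
\begin{itemize}
\item[(i)] If $p>n$, then $m_i\mid e$.
\item[(ii)] Let $p\le n$, and let $\delta$ be the least positive integer with $p\mid j^2-\delta^2$. Then $e\equiv e'\pmod{m_i}$ for an integer $e'$ with $|e'|\log p\le6n\la/\delta$.
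\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the polygon has an edge from $l=i$ to $l=n$, of slope $\theta$. The factor has $k'$ zeros of valuation $\theta$, where $k-i\le k'\le k$. Both $k'\theta$ and $j\theta$ are integers. Hence $D_i\theta\in\Z$, that is, $m_i\mid j\theta$. With \eqref{big}, this proves (i).

For (ii), put $\kappa=\la/(\delta\log p)$. We may assume that $e>6n\kappa$, since otherwise we take $e'=e$. As $p^e>n$, we have $v_p(N-i+a)=v_p(a)$ for $0<|a|\le n$. Therefore $v_p(b_n/b_i)=e+\rho$, where $\rho=v_p((j-1)!)-v_p\binom ni$. Since $\delta\le p$, we have $|\rho|\le n/(p-1)\le2n\kappa$. So $\theta=(e+\rho)/j$ exceeds $4\kappa$. Further
\begin{align*}
v_p(b_i/b_{i-l})&\le\sum_{a=1}^l\big(v_p(a)+v_p(j+a)\big)\quad\text{for}\ 1\le l\le i,\\
v_p(b_n/b_{n-l})&\le\sum_{a=1}^l\big(v_p(a)+v_p(j-a)\big)\quad\text{for}\ 1\le l<j.
\end{align*}
Each of the sums $\sum v_p(a)$ and $\sum v_p(j\pm a)$ vanishes if $l<\delta$. Otherwise it has at most $l/p+1\le2l/\delta$ non-zero terms, each at most $\la/\log p$. So both right hand sides are at most $4\kappa l<\theta l$. Hence there is an edge from $i$ to $n$ of slope $\theta$, and we take $e'=-\rho$.
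\end{proof}

Next we separate the zeros. Let $x$ be a zero of $F$ and put $c_l=x^{l-1}F^{(l)}(x)/F'(x)$. Differentiating the equation $xF''+(\al+1-x)F'+nF=0$, we get
\begin{align*}
c_0=0,\qquad c_1=1,\qquad c_{l+2}=(x-\al-1-l)c_{l+1}-(n-l)xc_l.
\end{align*}
So the $c_l$ are algebraic integers. If $x(1+w)$ is another zero, then $1+\sum_{l=2}^nc_lw^{l-1}/l!=0$. Put $\eta_p=1/(p-1)$ for $p\le n$, and $\eta_p=0$ for $p>n$. As $v_p(l!)\le(l-1)\eta_p$, we have $v_p(w)\le\eta_p$. Thus
\begin{align}\label{sep}
v_p(x_a-x_b)\le v_p(x_a)+\eta_p\quad\text{for}\ a\ne b.
\end{align}
From $\sum x_a=nN$ and $\sum1/x_a=n/(\al+1)$ we get $(\al+1)/n\le x_a\le N^2$. Hence, with $x=x_a$,
\begin{align}\label{realsep}
\sum_{b\ne a}\frac1{(x_a-x_b)^2}=\frac{c_2^2}{4x^2}-\frac{c_3}{3x^2}\ll n^2.
\end{align}

Deng \cite{deng} and Nguyen-Dang \cite{nd} compared the real and $p$-adic sizes of the resultant of two factors of a Legendre or Jacobi polynomial. The next lemma is in the same spirit. Its proof uses the positivity of a regularised energy, as in Favre and Rivera-Letelier \cite{frl}.

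\begin{lemma}\label{energy}
Let $g$ be a factor of $F$ of degree $k$ with $1\le k\le n/2$, and let $\mathcal P$ be a set of primes. Suppose that, for each $p\in\mathcal P$, more than $n/2$ zeros of $F$ have positive valuation, that all these valuations are at least $\theta_p>0$, and that none of these is a zero of $g$. Then
\begin{align*}
k\sum_{p\in\mathcal P}\theta_p\log p\ll H.
\end{align*}
\end{lemma}

\begin{proof}
Put $u_a=1-k/n$ if $g(x_a)=0$, and $u_a=-k/n$ otherwise. Then $\sum u_a=0$ and $\sum u_a^2\le k$. For every prime $p$, let $\kappa_p(a,b)=v_p(x_a-x_b)$ for $a\ne b$, and $\kappa_p(a,a)=v_p(x_a)+\eta_p$. For $\theta>0$, the condition $\kappa_p(a,b)\ge\theta$ defines, by \eqref{sep}, an equivalence relation on a subset of $\{1,\ldots,n\}$. Letting $C$ run over its classes, we have
\begin{align*}
I_p:=\sum_{a,b}u_au_b\kappa_p(a,b)=\int_0^\infty\sum_C\Big(\sum_{a\in C}u_a\Big)^2d\theta\ge0.
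\end{align*}
If $p\in\mathcal P$ and $\theta\le\theta_p$, then the zeros of positive valuation form one class. Hence $I_p\ge\theta_pk^2/4$.

We may take $g$ monic. The constant terms, the discriminants and the resultant of $g$ and $F/g$ are non-zero integers. So
\begin{align*}
\sum_pI_p\log p=\sum_{a\ne b}u_au_b\log|x_a-x_b|+\sum_au_a^2\Big(\log x_a+\sum_{p\le n}\frac{\log p}{p-1}\Big).
\end{align*}
The second sum over $a$ is at most $O(kH)$. By \eqref{realsep}, there are disjoint discs in $\C$ with centres $x_a$ and a common radius $\rho\gg1/n$. Spread the mass $u_a$ uniformly on the boundary of the $a$-th disc. The resulting measure $\nu$ has total mass zero, so its logarithmic energy is non-negative. That is,
\begin{align*}
0\ge\iint\log|z-z'|\,d\nu(z)d\nu(z')=\sum_{a\ne b}u_au_b\log|x_a-x_b|+\sum_au_a^2\log\rho.
\end{align*}
Hence $\sum_pI_p\log p\ll kH$, and the assertion follows.
\end{proof}

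For $n/2<j\le n$, let
\begin{align*}
\mu_j=\sum_{p>n,\ \gcd(v_p(\al+j),j)=1}v_p(\al+j)\log p.
\end{align*}

\begin{coro}\label{cycle}
If $\mu_j>0$, then $G$ contains a $j$-cycle. If $F$ has a factor of degree $k\le n/2$, then $k\sum_{n/2<j\le n}\mu_j\ll nH$.
\end{coro}

\begin{proof}
Let $p$ contribute to $\mu_j$. Its inertia group is cyclic, since $p>n$. By \eqref{big}, the $j$ zeros of positive valuation have degree $j$ over the maximal unramified extension of $\Q_p$, so inertia permutes them transitively. The other zeros are pairwise incongruent by \eqref{sep}, so inertia fixes them. This gives the cycle. None of the $j$ zeros belongs to a factor of degree at most $n/2$, and we apply Lemma \ref{energy} with $\theta_p=v_p(\al+j)/n$.
\end{proof}

Finally, for $1\le j\le n$, let $\cS_j$ be the set of primes $p\le n$ with $p^{v_p(\al+j)}>n$. We write
\begin{align}\label{split}
\al+j=B_jC_j\prod_{p\in\cS_j}p^{v_p(\al+j)},
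\end{align}
where $C_j$ is composed of primes exceeding $n$ and $B_j$ of primes at most $n$. As in the argument of Sylvester and Erd\H{o}s, the sets $\cS_j$ are pairwise disjoint, and
\begin{align}\label{smooth}
\sum_j|\cS_j|\le\pi(n),\qquad\sum_j\log B_j\le\sum_{d\le n}\Lambda(d)\Big(\frac nd+1\Big)\ll n\la.
\end{align}

\section{Proof of Theorem \ref{main} for $H\le\exp(\la^3)$}

In each case below we find a cycle of length greater than $n/2$ in $G$. Then $G$ has a unique orbit $\Omega$ of size $m>n/2$, and $\Omega$ contains the support of every such cycle. We put $k=n-m$, so that $F$ has a factor of degree $k<n/2$. We must show that $k<\exp(\la^{4/5})$ and that $G$ induces $A_m$ or $S_m$ on $\Omega$.

Suppose that $G$ preserves a partition of $\Omega$ into blocks of size $b$ with $1<b<m$, and that it contains a $j$-cycle with $j>n/2$. A block containing both a moved point and a fixed point of the cycle would contain its whole support. This is impossible, and so $b\mid j$. In particular, by Lemma \ref{groups} (i), the assertion on the group holds as soon as $G$ contains a cycle of prime length in $(n/2,m-3]$.

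Let $z_0$ be a sufficiently large absolute constant, to be fixed in Case II.

\medskip\noindent
{\bf Case I:} Let $H\le z_0\la$. Call a prime $p\in(n/2,n)$ \emph{good} if $p^2$ divides no integer in $(N-n,N]$. By Lemma \ref{squares}, all but $O(n^{1-\eta})$ of these primes are good. Let $p$ be good, and let $n'$ and $N'$ be the least non-negative residues of $n$ and $N$ modulo $p$. Then $v_p(b_l)$ is the number of the conditions
\begin{align*}
n'<l<p,\qquad l>N',\qquad l>N'+p
\end{align*}
which hold. Hence the polygon has an edge of length $p$ and slope $1/p$. If $N'\ge n'$, there is no other edge of positive slope. If $N'<n'$, there is one more, of length $l'=n'-N'$ and slope $1/l'$, and then $p\mid\al+l'$.

Thus $p$ divides $|G|$, and $G$ contains a $p$-cycle. By the prime number theorem with its classical error term, there are good primes below $3n/4$ and above $n-n/\la^2$. This gives $k<n/\la^2$ and the assertion on the group.

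Suppose that $k\ge1$. Only $O(k)$ good primes divide $(\al+1)\cdots(\al+k)$. For the others, every positive slope has denominator greater than $k$. So Lemma \ref{energy} applies to $\gg n/\la$ primes with $\theta_p=1/p$, and it gives $k\ll H\ll\la$.

\medskip\noindent
{\bf Case II:} Let $z_0\la<H<\la^{500}$, and put $z=H/\la$. By \eqref{smooth},
\begin{align*}
\sum_j\log\frac{\al+j}{C_j}\ll n\la+\pi(n)H\ll nH\Big(\frac1z+\frac1\la\Big).
\end{align*}
So $\log C_j\ge H/2$ for all but $O(n/z+n/\la)$ values of $j$. Let $\mathcal J$ be the set of $j\in(n/2,3n/4)$ which satisfy this inequality and have no prime factor $\le z$. If $z_0$ is large enough, Lemma \ref{primes} (ii) gives $|\mathcal J|\gg n/\log z$ and $|\mathcal J|>n/z$.

Since $v_p(\al+j)<z$ for $p>n$, we have $\mu_j=\log C_j\ge H/2$ for $j\in\mathcal J$. By Corollary \ref{cycle}, $G$ contains a $j$-cycle for each $j\in\mathcal J$, and $k\ll\log z\ll\log\la$. A block size $b$ with $1<b<m$ would divide every $j\in\mathcal J$. Then $b>z$ and $|\mathcal J|\le n/z$, which is false. So $G$ is primitive on $\Omega$, and Lemma \ref{groups} (i) applies.

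\medskip\noindent
{\bf Case III:} Let $\la^{500}\le H\le\exp(\la^3)$. There are $(1/4+o(1))\pi(n)$ primes $j$ in $(n/2,3n/4)$. By \eqref{smooth}, at most $\pi(n)/9$ of them have $|\cS_j|>8$, and $O(n/\la^2)$ have $\log B_j>\la^3$. We discard these, and also those for which $\al+j$ is exceptional. By Corollary \ref{few}, there remain $\gg n/\la$ primes $j$. For each of them,
\begin{align*}
\al+j=YX^j\prod_{p\in\cS_j}p^{v_p(\al+j)}
\end{align*}
with positive integers $X,Y$ such that $h(Y)\le\la^3+\mu_j$ and $h(X)\le2H/n$. Since $\al+j$ is not exceptional,
\begin{align*}
W^{10}\la^8(\la^3+\mu_j)\max(1,2H/n)>H.
\end{align*}
Therefore $\mu_j\ge\la^{-459}\min(H,n)$. By Corollary \ref{cycle}, $G$ contains a $j$-cycle for each of these primes. The least of them is at most $m-3$, and the assertion on the group follows. If $H\le n$, then Corollary \ref{cycle} also gives $k\ll\la^{460}$, and we are done.

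Thus we may suppose that $H>n$ and $k\ge\exp(\la^{4/5})$. Let $K$ be as in Lemma \ref{divisors}. For $p\le n$, let $d_p$ be the distance from $n$ to the nearest multiple of $p$. Call $p$ \emph{special} if $d_p\le2K$. The number of special primes is at most
\begin{align}\label{special}
\pi(K)+(4K+1)\frac{\log2n}{\log K}\ll K\la^{1/5}.
\end{align}
For the remaining primes, with $\omega$ the number of distinct prime factors,
\begin{align}\label{others}
\sum\frac1{d_p}\le\sum_{1\le a\le n/2}\frac{\omega(n-a)+\omega(n+a)}a\ll\la^2.
\end{align}

Let $0\le i<K$. If $p\in\cS_{n-i}$ is not special, then the number $\delta$ of Lemma \ref{newton} satisfies $\delta\ge d_p-i\ge d_p/2$. Hence $|e'|\log p\le12n\la/d_p$. Let $Y_i$ be the product of $B_{n-i}$ and the numbers $p^{e'}$ for these primes. By \eqref{split} and Lemma \ref{newton},
\begin{align*}
N-i=Y_iX_i^{m_i}\prod_{p\in\cS_{n-i},\ p\ {\rm special}}p^{v_p(N-i)}
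\end{align*}
with a positive rational $X_i$. Let $\nu_i$ be the number of primes in the last product, and put $a_i=\max(1,h(Y_i))$. The sets $\cS_j$ are disjoint, so \eqref{smooth}, \eqref{special} and \eqref{others} give
\begin{align}\label{totals}
\sum_{i<K}\nu_i\ll K\la^{1/5},\qquad\sum_{i<K}a_i\ll n\la^3.
\end{align}
We have $h(X_i)\le(H+a_i)/m_i$. Since $H>n$, it follows that $\max(1,h(X_i))\le\la^4HD_i/n$. If $N-i$ is not exceptional, we therefore have
\begin{align*}
(W\la)^{\nu_i}W^2\la^4a_iD_i/n>1,
\end{align*}
and so
\begin{align*}
\Big(\log\frac K{D_i}\Big)^+\le\log\Big(1+\frac{Ka_i}n\Big)+O\big((\nu_i+1)\log\la\big).
\end{align*}
We sum over $i$, using \eqref{totals} and the concavity of the logarithm. The exceptional terms contribute at most $\la^4$ by Corollary \ref{few}. We obtain
\begin{align*}
\sum_{0\le i<K}\Big(\log\frac K{D_i}\Big)^+\ll K\la^{1/5}\log\la.
\end{align*}
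This contradicts Lemma \ref{divisors}. \qed

\section{Proof of Theorem \ref{large}, and of Theorem \ref{main} for $H>\exp(\la^3)$}

Let $n\ge3$ and $H>24n^{13}$. Let $\phi(a,b)$ be a symmetric, rational valued function invariant under $G$. For distinct $a,b,c,d$, we compare a matching containing $(ab)(cd)$ with the one obtained on replacing these two transpositions by $(ac)(bd)$. Lemma \ref{match} with $r=1$ gives
\begin{align}\label{switch}
\phi(a,b)+\phi(c,d)=\phi(a,c)+\phi(b,d).
\end{align}

Let $I$ be the set of indices of the zeros of a factor of $F$, and let $\phi$ be the characteristic function of $I\times I$. If $2\le|I|\le n-2$, then \eqref{switch} fails for $a,b\in I$ and $c,d\notin I$. If $|I|=1$ and $n$ is odd, then $\Phi(\tau)$ is $1$ or $0$ according as the fixed point of $\tau$ lies in $I$ or not. This contradicts Lemma \ref{match}, and Theorem \ref{large} is proved.

Now let $n$ be large and $H>\exp(\la^3)$. By what we have just shown, $G$ has an orbit $\Omega$ of size $m\ge n-1$, on which it acts faithfully. Let $\phi$ be the adjacency function of a $G$-invariant graph on $\Omega$, extended by zero. By \eqref{switch}, the difference $\phi(a,b)-\phi(a,c)$ is independent of $a\in\Omega\setminus\{b,c\}$. Its sum over these $a$ is zero, since the graph is regular. Hence $\phi(a,b)=\phi(a,c)$ for all distinct $a,b,c\in\Omega$, and the graph is empty or complete. So $G$ is transitive on the unordered pairs of $\Omega$, and in particular it is primitive.

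Suppose that $G$ does not contain $A_m$. Then $|G|\le n^{1+\log_2n}$ by Lemma \ref{groups} (ii). Put $r=\lceil3\la\rceil$, so that $24n^{8r+5}<\exp(\la^3)<H$. Let $\phi$ be the characteristic function of the $G$-orbit of $(1,2,\ldots,2r)$. Then $\Phi(\tau)\ge1$ for any matching containing $(12)(34)\cdots(2r-1\ \,2r)$. On the other hand, the proportion of matchings containing $r$ given disjoint transpositions is at most $(2/n)^r$. Hence the mean value of $\Phi$ over all matchings is at most $|G|(2/n)^r<1$. This contradicts Lemma \ref{match} and completes the proof of Theorem \ref{main}. \qed

\end{document}
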